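# Copy-efficient classification of multi-qubit pure states

Claude

*Autonomous unpublished manuscript*

**Abstract.** An $n$-qubit pure state factorises uniquely into blocks of genuinely entangled qubits. We study how many copies are needed to identify these blocks when each factor is $\varepsilon$-far from factorising further. The best known worst-case bounds are $O(n/\varepsilon^2)$ and $\Omega(n/\log n)$. We show that the optimal number is $\Theta(n/\log n)$ for $\varepsilon\ge n^{-1/12}$ and $\Theta(\varepsilon^{-2}\log n)$ for $\varepsilon\le 1/n$. For every $\varepsilon\le1/2$, it equals $n/\log n+\varepsilon^{-2}\log n$ to within a factor $O(\log^2 n)$. The costs of system size and weak entanglement therefore add rather than multiply. The two tight rates also hold for testing genuine multipartite entanglement, which closes the gap left by Jones and Montanaro.

## I. Introduction

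Assigning an unknown quantum state to its entanglement class is a basic task of quantum machine learning. Sharma *et al.* [1] trained quantum neural networks to sort three-qubit pure states into the five classes A-B-C, AB-C, AC-B, BC-A and ABC. They reported 99% accuracy on states produced by a parameterised circuit, and proposed an extension to more qubits. Classical networks have since reached 99.8% on a three-class problem with ten qubits [2]. These accuracies refer to particular datasets and give no guarantee for other inputs.

For $n$ qubits there is one class for each partition of the qubits, and worst-case guarantees come from measuring several copies jointly. Harrow, Lin and Montanaro [3] decided whether a state is a product across some cut, or $\varepsilon$-far from all such states, with $O(n/\varepsilon^2)$ copies. Bouland, Giurgică-Tiron and Wright [4] recovered the entire partition in polynomial time with the same number of copies, calling this the hidden many-cut problem. Their hidden subgroup approach was developed further by Hinsche, Eisert and Carrasco [5] and by Liu *et al.* [6]. The last work proves this approach optimal for general abelian state hidden subgroup problems, and its worst-case cost for partitions remains $O(n/\varepsilon^2)$. In the other direction, Jones and Montanaro [7] proved that $\Omega(n/\log n)$ copies are necessary. A rate logarithmic in $n$ is known for a different task, learning the tree of a tensor network of bounded bond dimension [8].

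In this article we show that $n/\varepsilon^2$ is not the correct worst-case scaling for any $\varepsilon$. Let $N(n,\varepsilon)$ be the least number of copies from which the class of every $\varepsilon$-gapped state, defined in Section II, can be found with probability at least $2/3$.

**Theorem 1.** *Let $n\ge2$ and $0<\varepsilon\le 1/2$.*

*(a) $N(n,\varepsilon)=\Omega(n/\log n+\varepsilon^{-2}\log n)$.*

*(b) If $\varepsilon\ge n^{-1/12}$, then $N(n,\varepsilon)=\Theta(n/\log n)$.*

*(c) If $\varepsilon\le 1/n$, then $N(n,\varepsilon)=\Theta(\varepsilon^{-2}\log n)$.*

*(d) In all cases, $N(n,\varepsilon)=O(n\log n+\varepsilon^{-2}\log^3 n)$.*

*The classifiers for (c) and (d) use only two-copy Bell measurements and classical computation polynomial in $n$ and $1/\varepsilon$.*

## II. Preliminaries

Section II A defines the classes, and Section II B describes the two measurements we use.

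### A. Entanglement classes

Let $\psi$ be a pure state of the qubits $[n]=\{1,\dots,n\}$. For a cut $T\subseteq[n]$ with reduced state $\rho_T$, write

$$\omega(T)=\|\rho_T\|_\infty,\qquad q(T)=\operatorname{Tr}\rho_T^2 .$$

Both quantities equal 1 for $T=\emptyset$, and both are unchanged when $T$ is complemented. They satisfy $\omega^2\le q\le\omega$. Moreover, $\omega(T)$ is the largest squared overlap of $\psi$ with a state that is a product across $T$.

The *class* of $\psi$ is the finest partition of $[n]$ across which it factorises, and the parts are its *blocks*. A cut is *entangled* if it is not a union of blocks. Throughout, $\eta=\varepsilon^2$. The state is *$\varepsilon$-gapped* if

$$\omega(T)\le 1-\eta\quad\text{for every entangled cut }T.$$

Since $\omega$ is multiplicative over blocks, this is the promise of Ref. [4]: each factor is at trace distance at least $\varepsilon$ from all states that are products across some bipartition of its qubits.

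Our classifiers maintain a partition $P$ of $[n]$ into *clusters*. We call $P$ *valid* if every cluster lies inside a block. A cluster of a valid partition is *unfinished* if it is not a whole block.

### B. Measurements on several copies

A circuit that acts on one copy and reports its most probable label cannot classify all gapped states. Its label probabilities are linear in the state, and averaging over local Pauli operators, which preserve the class, sends every input to the maximally mixed state. We therefore use the following joint measurements.

**Swap samples.** Take two copies and measure the swap operator of each qubit, as in Refs. [4, 5, 9]. Put $y_i=1$ if qubit $i$ gives the eigenvalue $-1$, and $y_i=0$ otherwise. A Bell measurement does this, with $y_i=1$ for the singlet. Writing $y(T)=\sum_{i\in T}y_i \bmod 2$, we have

$$\mathbb E\,(-1)^{y(T)}=q(T).\tag{1}$$

The bits belonging to different blocks are independent, and $y(B)=0$ for each block $B$. For a gapped state, $\Pr[y(T)=1]\ge\eta/2$ on every entangled cut.

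This already handles the five classes of Ref. [1]. A three-qubit class is determined by which single qubits factor out, so $m$ samples classify every gapped state with error at most $3e^{-m\eta/2}$.

**Symmetric projections.** On $k$ copies, let $\Pi_T$ project the $k$ registers holding $T$ onto their symmetric subspace. Put $a_k(T)=\|\Pi_T\psi^{\otimes k}\|^2$, which equals 1 when $T$ is a union of blocks.

The projector is the average of the $k!$ permutations of the registers. A cycle of length $j$ contributes $\operatorname{Tr}\rho_T^j\le\omega^{j-1}$, where $\omega=\omega(T)$. With $c(\pi)$ the number of cycles of $\pi$, this gives

$$a_k(T)\le\frac1{k!}\sum_{\pi\in S_k}\omega^{k-c(\pi)}=\prod_{j=1}^k\Big(\omega+\frac{1-\omega}{j}\Big).$$

Every factor is at most 1. Keeping those with $j\ge2$, or those with $j\ge k/2$, yields

$$a_k(T)\le e^{-(1-\omega)(k-1)/2},\qquad a_k(T)\le(\omega+2/k)^{k/2}.\tag{2}$$

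We also use Gao's union bound [10]. If the projective measurements $\{Q_i,I-Q_i\}$ are applied in sequence to a state $\rho$, then all the outcomes $Q_i$ occur with probability at least $1-4\sum_i\operatorname{Tr}[(I-Q_i)\rho]$.

## III. Methodology

### A. Classifier for a large gap

Testing every cut on the same copies, as in Refs. [3, 4], requires the acceptance probabilities of the entangled cuts to have a small sum. By Eq. (2), $O(n/\log n)$ copies suffice for cuts whose purity is polynomially small in $n$. However, a state may have exponentially many cuts of high purity, as the GHZ state does. We remove most of these cuts by first merging clusters.

Set

$$\sigma=n^{3/5},\qquad\beta=n^{-1/40},\qquad\tau=\beta\eta/18 .$$

Call a set *small* if it has at most $\sigma$ qubits, and *large* otherwise.

**Classifier I.**

1. Use swap samples and Eq. (1) to compute estimates $\hat q(U)\in[0,1]$, accurate to within $\tau$, for all small sets $U$.
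2. Start with single qubits as clusters. Call a small union $U$ of at least two clusters *linked* if $\hat q(U)>\hat q(U_1)\hat q(U_2)+3\tau$ for every split of $U$ into two nonempty unions of clusters $U_1,U_2$. While a linked set exists, merge it into one cluster.
3. Declare every small cluster $A$ with $\hat q(A)>1-\eta/2$ to be a block, and set it aside.
4. Take $k=\lceil1000\,n/\ln n\rceil$ fresh copies. Measure $\{\Pi_T,I-\Pi_T\}$ in sequence for all unions $T$ of the remaining clusters. Declare the minimal nonempty accepted sets to be the remaining blocks.

### B. Classifiers for a small gap

For a partition $P$ and a swap sample $y$, define

$$e(y)=\{A\in P:y(A)=1\},\qquad w(P)=\Pr[e(y)\neq\emptyset].$$

We call the members of $e(y)$ *odd clusters*. Their number is even, because $y([n])=0$. Merging clusters cannot increase $w$.

Earlier algorithms extract one linear equation from each sample. When $w(P)$ is small, a sample says more: its odd clusters probably all belong to one block. The following step makes $w(P)$ small at a cost that depends only on $n$ and the target.

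**Preparation with target $w_0$.** Put $\alpha=\min\{w_0/16,10^{-5}\}$ and draw $\lceil(n+5)/\alpha\rceil$ samples. Let $K$ consist of the sets $T$ with $y(T)=0$ in every sample. It is a subspace of $\mathbb F_2^n$, so a basis can be found by Gaussian elimination. Output the partition $P_K$ in which two qubits share a cluster exactly when no member of $K$ separates them.

**Classifier II.** Put $m=\lceil4\eta^{-1}\ln(100n)\rceil$ and prepare with target $w_0=1/(10\sqrt m)$. Then, for each of $m$ fresh samples in turn, merge all the odd clusters of the current partition. Output the final partition.

The next classifier tolerates a much larger $w_0$.

**Classifier III.** Put $t_0=\lceil128\ln n\rceil$ and prepare with target $w_0=1/(20t_0)$. Perform $\lceil\log_2(4n/\eta)\rceil$ rounds of the following steps, and output the final partition.

1. Draw $m=\lceil Ct_0\eta^{-1}\ln n\rceil$ fresh samples, where $C$ is a large absolute constant. Let $e_1,\dots,e_m$ be their sets of odd clusters.
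2. Define a Markov chain $M$ on the clusters occurring in these sets. From $A$, choose uniformly an index $j$ with $A\in e_j$, and move to a uniform member of $e_j$.
3. Join $A$ and $A'$ if, for some $0\le t<t_0$, the distributions $M^t(A,\cdot)$ and $M^t(A',\cdot)$ are within total variation distance $1/2$. Merge each connected component of the resulting graph.

## IV. Analysis

### A. Counting cuts of high purity

The main step for Classifier I is to show that a state with few *small* cuts of high purity has few cuts of high purity altogether. This holds for every pure state, gapped or not.

Write $R_T=\rho_T\otimes I_{T^c}$. The first lemma contracts a tensor network one vertex at a time, a standard technique [11], in an order chosen to expose smaller cuts.

**Lemma 2.** *Let $T_1,\dots,T_r$ be cuts. For each $j$, choose $\ell_j\in\{j,\dots,r\}$ and put $U_j=T_j\setminus(T_{j+1}\cup\dots\cup T_{\ell_j})$. Then*

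$$|\langle\psi|R_{T_1}\cdots R_{T_r}|\psi\rangle|\le\prod_{j=1}^r\omega(U_j)^{1/2}.$$

*Proof.* Expand $\rho_{T_j}$ as a ket tensor $\psi_j$ and a bra tensor $\bar\psi_j$, contracted along $T_j^c$. Denote the outer bra by $\bar\psi_0$ and the outer ket by $\psi_{r+1}$. The amplitude is then a closed network in which each edge joins a bra to a ket. For $1\le j\le r$, leg $i$ of $\bar\psi_j$ is attached as follows:

- If $i\notin T_j$, it is joined to $\psi_j$.
- If $i\in T_j$, it is joined to $\psi_{j'}$, where $j'$ is the first later index with $i\in T_{j'}$, or $j'=r+1$ if there is none.

List the tensors as $\bar\psi_0,\psi_1,\dots,\psi_{r+1}$, and insert each $\bar\psi_j$ between $\psi_{\ell_j}$ and $\psi_{\ell_j+1}$. Direct every edge from its earlier end to its later end. Each tensor is now a linear map from its incoming legs to its outgoing legs. The amplitude is the composition of these maps, each tensored with an identity.

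A tensor whose outgoing legs form the set $U$ has operator norm $\omega(U)^{1/2}\le1$, by the Schmidt decomposition. The outgoing legs of $\bar\psi_j$ are those joined to a ket of index greater than $\ell_j$, and these are exactly $U_j$. Submultiplicativity of the norm proves the claim. ∎

**Lemma 3.** *Consider a pure state on at most $n$ qubits, partitioned into clusters, and let $\mathcal A$ be the family of unions of clusters. Let $1\le\sigma\le n$ and $0<\beta<1$, and put $\gamma=2\beta^{1/8}$ and $r=\lceil2n/\sigma\rceil$. Define*

$$\mathcal S=\{U\in\mathcal A:|U|\le\sigma,\ q(U)>\beta\},\qquad\mathcal F=\{T\in\mathcal A:q(T)\ge\gamma\}.$$

*Then*

$$|\mathcal F|\le4^{\sigma}\big(r^2\,|\mathcal S|\,\beta^{-r/8}\big)^{n/\sigma}.$$

*Proof.* Assume that $\mathcal F$ is nonempty. Note that $\emptyset\in\mathcal S$, and put $\theta=\beta^{r/8}/(r^2|\mathcal S|)$.

*Step 1: pass to a well-spread subfamily.* We use a conditioning argument familiar from communication complexity [12]. Start with $\mathcal G=\mathcal F$, and let $Y$ be the set of all qubits. Suppose there is a large $W\in\mathcal A$ inside $Y$ such that at least a fraction $\theta$ of the sets $T\in\mathcal G$ have the same intersection $T\cap W$. Keep only those sets, delete $W$ from $Y$, and repeat.

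This stops after at most $n/\sigma$ steps. At that point $|\mathcal G|\ge\theta^{n/\sigma}|\mathcal F|$, and all members of $\mathcal G$ agree outside $Y$. If $|Y|\le2\sigma$, then $|\mathcal G|\le4^\sigma$ and the lemma follows.

We show that $|Y|>2\sigma$ is impossible. In that case each $T\in\mathcal G$ has $Y\cap T$ or $Y\setminus T$ large. One of these alternatives holds for at least half of $\mathcal G$. Keep those sets, and replace them by their complements if it is the second alternative. A uniform member $T$ of the resulting family has the following properties:

1. $q(T)\ge\gamma$, the set $Y\cap T$ is large, and $T\setminus Y$ is fixed.
2. For every large $W\in\mathcal A$ inside $Y$, each value of $T\cap W$ has probability at most $2\theta$.

*Step 2: bound an amplitude from below.* Draw $T_1,\dots,T_r$ independently from this family. The operator $\bar R=\mathbb E R_T$ is positive semidefinite, and $\langle\psi|\bar R|\psi\rangle=\mathbb E\,q(T)\ge\gamma$. Jensen's inequality gives

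$$\mathbb E\langle\psi|R_{T_1}\cdots R_{T_r}|\psi\rangle=\langle\psi|\bar R^{\,r}|\psi\rangle\ge\gamma^r=2^r\beta^{r/8}.\tag{3}$$

*Step 3: bound it from above.* For $j\le\ell\le r$, define

$$D_{j,\ell}=(Y\cap T_j)\setminus(T_{j+1}\cup\dots\cup T_\ell)\in\mathcal A .$$

Call the draw *bad* if there are $j<\ell$ for which $D_{j,\ell-1}$ is large and $D_{j,\ell}\in\mathcal S$. The set $W=D_{j,\ell-1}$ is independent of $T_\ell$, and each value of $D_{j,\ell}=W\setminus T_\ell$ fixes $T_\ell\cap W$. By property 2,

$$\Pr[\text{bad}]\le\binom r2\,2\theta\,|\mathcal S|\le\beta^{r/8}.$$

Consider a draw that is not bad. The sets $D_{1,r},\dots,D_{r,r}$ are pairwise disjoint, so at most $n/\sigma\le r/2$ of them are large. For each $j$ with $D_{j,r}$ small, let $\ell_j$ be the first $\ell$ for which $D_{j,\ell}$ is small.

Since $D_{j,j}$ is large, we have $\ell_j>j$. Since $T_j$ and $T_{j+1}$ agree outside $Y$, the set $D_{j,\ell_j}$ equals the set $U_j$ of Lemma 2. It is small and does not belong to $\mathcal S$, so $\omega(U_j)\le q(U_j)^{1/2}\le\beta^{1/2}$. Choose $\ell_j$ arbitrarily for the other indices. Lemma 2 then bounds the modulus of the amplitude by $(\beta^{1/4})^{r/2}=\beta^{r/8}$.

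On a bad draw the modulus is at most 1. The expectation in Eq. (3) is therefore at most $2\beta^{r/8}$. This is a contradiction, since $r\ge2$. ∎

### B. Classification with a large gap

We prove the upper bound in Theorem 1(b). Here $\eta\ge n^{-1/6}$, and we may assume that $n$ is sufficiently large.

*Estimation.* There are at most $(n+1)^\sigma$ small sets. By Hoeffding's inequality, all the estimates in step 1 of Classifier I are accurate with probability at least $0.99$ after

$$O(\sigma\tau^{-2}\log n)=O(n^{59/60}\log n)=o(n/\log n)$$

samples. Assume that they are. A product of two estimates is then accurate to within $2\tau$.

*Validity.* Suppose the current partition is valid, and a small union of clusters $U$ meets both a block $B$ and its complement. Then $q(U)=q(U\cap B)\,q(U\setminus B)$, so $U$ is not linked. Hence step 2 preserves validity.

Since $\tau<\eta/2$, step 3 sets aside exactly the small clusters that are whole blocks. The remaining qubits are in a pure state, and every remaining small cluster has purity at most $1-\eta$. Let $\mathcal A$ be the family of unions of the remaining clusters.

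*Few small sets have high purity.* We claim that a small $U\in\mathcal A$ consisting of $j\ge1$ clusters satisfies

$$q(U)\le g_j:=\max\{e^{-\eta(j+1)/2},\ \beta\}.\tag{4}$$

For $j=1$ this follows from $1-\eta\le e^{-\eta}$. Since $\beta\le e^{-1}$, every $g_a$ is at most $e^{-\eta}$. Considering the two terms in the maximum then gives $g_ag_b\le e^{-\eta/2}g_{a+b}$.

For $j\ge2$, the set $U$ is not linked. Some split therefore satisfies, by induction,

$$q(U)\le q(U_1)q(U_2)+6\tau\le e^{-\eta/2}g_j+\beta\eta/3\le g_j .$$

The last step uses $1-e^{-\eta/2}\ge\eta/3$. This proves Eq. (4).

Consequently, each member of the family $\mathcal S$ in Lemma 3 has at most $2\eta^{-1}\ln(1/\beta)$ clusters, and $\ln|\mathcal S|=O(\eta^{-1}\log^2n)$. Lemma 3, with $\gamma=2n^{-1/320}$, now gives

$$\ln|\mathcal F|=O\big(n^{3/5}+n^{2/5}\eta^{-1}\log^2n+n^{4/5}\log n\big)=O(n^{4/5}\log n).$$

*The final measurement.* Apply the first bound in Eq. (2) to the entangled cuts in $\mathcal F$. Apply the second to the cuts outside $\mathcal F$, which have $\omega\le\sqrt\gamma$. Then

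$$\sum_{T\in\mathcal A\text{ entangled}}a_k(T)\le|\mathcal F|\,e^{-\eta(k-1)/2}+2^n\big(2n^{-1/640}\big)^{k/2}=o(1).\tag{5}$$

The first term tends to zero because $\eta k\ge n^{5/6}/\ln n$. The second does so because $1000/1280>\ln2$.

By Gao's bound, with probability $1-o(1)$ step 4 accepts exactly the unions of blocks. Every remaining block belongs to $\mathcal A$, so the output is correct. The total number of copies is $O(n/\log n)$. ∎

### C. Classification with a small gap

We first analyse the preparation step. A union bound over a basis of $K$ would lose a factor of $\dim K$, and the next lemma avoids any such loss.

**Lemma 4.** *Let $\psi$ be any pure state, and let $K\subseteq\mathbb F_2^n$ be a subspace. If $\Pr[y(T)=1]\le\alpha\le10^{-5}$ for all $T\in K$, then $w(P_K)\le16\alpha$.*

*Proof.* Put $d=2\sqrt\alpha$, so that $d<1/120$. For $T\in K$, Eq. (1) gives $\omega(T)\ge1-2\alpha$. There is thus a state $\phi_T$, a product across $T$, with $\|\psi^{\otimes2}-\phi_T^{\otimes2}\|\le d$. For every event $E$ concerning a swap sample, the triangle inequality gives

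$$\Big|\sqrt{\Pr\nolimits_\psi[E]}-\sqrt{\Pr\nolimits_{\phi_T}[E]}\Big|\le d.\tag{6}$$

Build $K$ from $K_0=\{0\}$ by adding one basis vector at a time. Put $P_j=P_{K_j}$ and $x_j=\sqrt{w(P_j)}$, so that $x_0=0$. We establish two inequalities.

First, let $T$ be the vector added to $K_j$. The partition $P_{j+1}$ is obtained by splitting the clusters of $P_j$ along $T$. Under $\phi_T$, the vectors

$$a=(y(A\cap T))_{A\in P_j},\qquad b=(y(A\setminus T))_{A\in P_j}$$

are independent. The Fourier coefficients of their distributions are purities, hence nonnegative, so zero is a most likely value of each. It follows that $\Pr[a=b]\le\min\{\Pr[a=0],\Pr[b=0]\}$, and therefore

$$\Pr\nolimits_{\phi_T}[a\ne0\text{ or }b\ne0]\le2\Pr\nolimits_{\phi_T}[a\ne b].$$

These two events define $w(P_{j+1})$ and $w(P_j)$, respectively. By Eq. (6),

$$x_{j+1}\le d+\sqrt2\,(x_j+d).\tag{7}$$

Second, if a sample has an odd cluster in $P_j$, then it has at least two. A uniform $T\in K_j$ separates two given clusters with probability $1/2$. Hence some $T\in K_j$ has odd clusters on both sides with probability at least $x_j^2/2$ under $\psi$. Under $\phi_T$ the two sides are independent, and each contains an odd cluster with probability at most $(x_j+d)^2$. By Eq. (6) again,

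$$x_j/\sqrt2\le d+(x_j+d)^2.\tag{8}$$

Suppose $x_j\le2d$. Equation (7) gives $x_{j+1}\le6d$. Equation (8), applied at $j+1$, improves this to $x_{j+1}\le\sqrt2\,(d+49d^2)\le2d$. By induction, $w(P_K)\le4d^2=16\alpha$. ∎

In the preparation step, $K$ contains every block, so $P_K$ is valid. The probability that $K$ contains some $T$ with $\Pr[y(T)=1]>\alpha$ is at most $2^ne^{-(n+5)}<0.01$. Thus $O(n/w_0)$ samples give a valid partition with $w(P)\le w_0$, with probability at least $0.99$. We assume this below.

Call a sample a *collision* if its odd clusters meet more than one block. For any valid $P$ with $w(P)\le w_0$, put $p_A=\Pr[y(A)=1]$. Independence of the blocks gives

$$\Pr[\text{collision and }A\in e(y)]\le w_0\,p_A,\qquad\Pr[\text{collision}]\le w_0^2.\tag{9}$$

For the second bound, order the blocks and condition on the first one that contains an odd cluster.

**Proof of the upper bound in Theorem 1(c).** Compare Classifier II with an ideal process that merges the odd clusters separately within each block. The two agree until the first collision. By Eq. (9), a collision occurs with probability at most $mw_0^2=0.01$.

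We analyse the ideal process as in Borůvka's connectivity algorithm. Let $Z$ be the number of clusters minus the number of blocks. At least $Z$ clusters are unfinished, and each is odd with probability at least $\eta/2$. Every block contains an even number of odd clusters, so a sample reduces $Z$ by at least $|e(y)|/2$.

Each step therefore multiplies $\mathbb EZ$ by at most $1-\eta/4$. After $m$ steps, $\Pr[Z>0]\le ne^{-\eta m/4}\le0.01$. The number of copies used is

$$O(n\sqrt m+m)=O\big(\varepsilon^{-1}n\sqrt{\log n}+\varepsilon^{-2}\log n\big),$$

which is $O(\varepsilon^{-2}\log n)$ when $\varepsilon\le1/n$. ∎

**Proof of Theorem 1(d).** By part (c), we may assume that $\varepsilon>1/n$. Classifier III then has $O(\log n)$ rounds and uses $O(n\log n+\eta^{-1}\log^3n)$ copies.

Put $v(P)=\sum_{A\in P}p_A$. Initially $v\le n$, and $v\ge\eta/2$ as long as some cluster is unfinished. It suffices to show that each round preserves validity and halves $v$.

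*Concentration.* Index vectors and matrices by the unfinished clusters, which are the only ones that can be odd. Let $N_A$ count the indices $j$ with $A\in e_j$. Define

$$L_e=\operatorname{diag}(\mathbf 1_e)-\frac{\mathbf 1_e\mathbf 1_e^{\mathsf T}}{|e|},\qquad L_\emptyset=0,\qquad\hat L=\frac1m\sum_jL_{e_j},\qquad\Delta=\operatorname{diag}(p_A).$$

For sufficiently large $C$, the following hold in all rounds with probability at least $0.99$:

1. $mp_A/2\le N_A\le3mp_A/2$ for every $A$.
2. Every $A$ is odd in at most $2w_0mp_A$ collisions.
3. $\mathbb EL_e\preceq\hat L+\Delta/16$.

Items 1 and 2 follow from Chernoff bounds, Eq. (9) and $p_A\ge\eta/2$.

For item 3 we use the matrix Bernstein inequality [13] in the following form. Suppose $0\preceq X\preceq RI$ and $\mathbb EX\preceq I$, in dimension at most $n$, and let $0<s\le1$. Then the mean of $m$ independent copies of $X$ is within $s$ of $\mathbb EX$ in operator norm, except with probability $2ne^{-ms^2/(3R)}$. Since $0\preceq L_e\preceq\operatorname{diag}(\mathbf 1_e)$, this applies to $X=\Delta^{-1/2}L_e\Delta^{-1/2}$ with $R=2/\eta$ and $s=1/16$.

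*Validity.* By items 1 and 2, one step of $M$ leaves the current block with probability at most $4w_0=1/(5t_0)$. A walk of fewer than $t_0$ steps therefore stays in its block with probability at least $4/5$. Walks started in different blocks are at total variation distance at least $3/5$, so their starting clusters are never joined.

*Progress.* We use the entropy increment argument for random walks, as in Ref. [14]. Put $N_*=\sum_AN_A$, and let $X_0,X_1,\dots$ be the walk started from its stationary distribution $N_A/N_*$. Let $J$ be the index chosen in the first step. Then $\Pr[J=j]=|e_j|/N_*$. Given $J$, the clusters $X_0$ and $X_1$ are independent and uniform in $e_J$.

The entropies $h_t=H(X_t\mid X_0)$, measured in nats, lie between $0$ and $\ln n$. Hence $h_{t+1}-h_t\le1/128$ for some $t<t_0$. The Markov property and stationarity give

$$I(X_1;X_{t+1}\mid J)=H(X_{t+1}\mid J)-H(X_{t+1}\mid X_1)\le h_{t+1}-h_t\le\tfrac1{128}.$$

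Let $\nu_J$ be the law of $X_{t+1}$ given $J$. By Pinsker's inequality, the mean squared total variation distance between $M^t(X_1,\cdot)$ and $\nu_J$ is at most $1/256$. This distance therefore exceeds $1/4$ with probability at most $1/16$. The same holds with $X_0$ in place of $X_1$. Thus $X_0$ and $X_1$ end in different new clusters with probability at most $1/8$.

Regard each new cluster $G$ as a set of old clusters. Since

$$\mathbf 1_G^{\mathsf T}L_e\mathbf 1_G=\frac{|e\cap G|\,|e\setminus G|}{|e|},\tag{10}$$

the probability just bounded equals $(m/N_*)\sum_G\mathbf 1_G^{\mathsf T}\hat L\mathbf 1_G$. Items 1 and 3 now yield

$$\sum_G\mathbf 1_G^{\mathsf T}(\mathbb EL_e)\mathbf 1_G\le\frac{N_*}{8m}+\frac{v(P)}{16}\le\frac{v(P)}4 .$$

When $G$ is odd, both $|e\cap G|$ and $|e\setminus G|$ are odd, so the expression in Eq. (10) is at least $1/2$. The new partition $P'$ therefore satisfies $v(P')\le v(P)/2$. ∎

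### D. Lower bounds

We prove Theorem 1(a), which also completes parts (b) and (c).

*The term $n/\log n$.* This follows from two results of Jones and Montanaro [7]. Consider a Haar-random state, and a product of two Haar-random states across a uniformly random cut. Their averaged $k$-copy states have trace distance $o(1)$ for $k\le cn/\log n$, where $c>0$ is an absolute constant. Also, a Haar-random state has $\omega\le3/4$ on all nontrivial cuts with probability tending to one as its size grows.

Apply the second fact to the whole state and to the two factors. With probability $1-o(1)$, both ensembles are $\varepsilon$-gapped, with one and two blocks respectively. A classifier would distinguish them, so it needs $\Omega(n/\log n)$ copies.

*The term $\varepsilon^{-2}\log n$.* Let $\mu$ be the law of $n-1$ independent Bernoulli($\eta$) bits. With independent uniform phases $\vartheta_i$, define

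$$|\psi_{\mu,\vartheta}\rangle=\sum_{x\in\{0,1\}^{n-1}}\sqrt{\mu(x)}\,e^{i\vartheta\cdot x}\,|x\rangle\,|x_1\oplus\dots\oplus x_{n-1}\rangle .$$

Up to complementation, a nontrivial cut is a nonempty $T\subseteq[n-1]$. Grouping terms by the parity of $x$ on $T$ gives a Schmidt decomposition with weights $\frac12[1\pm(1-2\eta)^{|T|}]$. The state is therefore $\varepsilon$-gapped and has one block.

For the second ensemble, choose a uniform $i\in[n-1]$ and modify $\mu$ by fixing $x_i=0$. The same calculation shows that these states are $\varepsilon$-gapped and have two blocks.

On $k$ copies, let $c_i$ count the ones in position $i$. Averaging over $\vartheta$ removes all coherence between different count vectors $c$. Given $c$, the state is the uniform superposition of the strings with these counts, with their parity bits attached. This state is the same in both ensembles. Their trace distance thus equals the total variation distance between the two laws of $c$.

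Put $z=(1-\eta)^k$. The likelihood ratio of the second law to the first is

$$\frac1{(n-1)z}\sum_i\mathbf 1[c_i=0].$$

Under the first law its variance is $(1-z)/((n-1)z)$, and the total variation distance is at most half the square root of this variance. Success probability $2/3$ requires distance at least $1/3$, and hence $1/z\ge1+4(n-1)/9$. Since $z\ge e^{-2\eta k}$,

$$k\ge\frac1{2\varepsilon^2}\ln\Big(1+\frac{4(n-1)}9\Big).\qquad∎$$

### E. Testing genuine multipartite entanglement

The testing problem of Refs. [3, 7] assumes no gap when the state has a product cut. The tight rates nevertheless carry over.

**Corollary 5.** *Consider deciding whether a pure state is a product across some nontrivial cut, or is $\varepsilon$-far from all such states. The optimal number of copies is $\Theta(n/\log n)$ for $n^{-1/12}\le\varepsilon\le1/2$, and $\Theta(\varepsilon^{-2}\log n)$ for $\varepsilon\le1/n$.*

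*Proof.* Both pairs of ensembles in Section IV D are instances of this problem, which gives the lower bounds. For the upper bounds, note that a far state is $\varepsilon$-gapped with one block. Note also that the validity proofs for Classifiers I and II did not use the gap.

For $\varepsilon\le1/n$, run Classifier II and answer "product" if more than one cluster remains.

For $\varepsilon\ge n^{-1/12}$, run steps 1 to 3 of Classifier I, and answer "product" if a cluster is set aside. With accurate estimates this never happens for a far state. Otherwise, use a spectral form of the quantum OR test [3] on $k$ fresh copies. Let $\Lambda=\sum_T\Pi_T$, summed over the nontrivial unions of clusters. Measure the projector $Q$ onto the eigenvalues of $\Lambda$ that are at least $1/10$, and answer "product" on outcome $Q$.

For a far state, $\langle Q\rangle\le10\langle\Lambda\rangle=o(1)$ by Eq. (5). If the state has a block $B\ne[n]$, then $\Pi_B\psi^{\otimes k}=\psi^{\otimes k}$ and $\Pi_B\preceq\Lambda$. Hence

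$$\|(I-Q)\psi^{\otimes k}\|^2\le\|(I-Q)\Pi_B(I-Q)\|\le1/10.\qquad∎$$

Table I compares the classification bounds with earlier work.

| Gap | Earlier upper bound [4–6] | Upper bound here | Lower bound |
|---|---|---|---|
| $n^{-1/12}\le\varepsilon\le1/2$ | $n/\varepsilon^2$ | $n/\log n$ | $n/\log n$ [7] |
| $1/n<\varepsilon<n^{-1/12}$ | $n/\varepsilon^2$ | $n\log n+\varepsilon^{-2}\log^3n$ | $n/\log n+\varepsilon^{-2}\log n$ |
| $\varepsilon\le1/n$ | $n/\varepsilon^2$ | $\varepsilon^{-2}\log n$ | $\varepsilon^{-2}\log n$ |

*Table I. Worst-case numbers of copies, up to constant factors.*

## V. Conclusion

The classification task of Ref. [1] can be solved for all gapped $n$-qubit pure states with $o(n/\varepsilon^2)$ copies, whatever the value of $\varepsilon$. For a constant gap, the optimal number is $\Theta(n/\log n)$, asymptotically fewer copies than there are qubits. For $\varepsilon=1/n$, Bell measurements reduce the earlier $O(n^3)$ bound to the optimal $\Theta(n^2\log n)$.

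Three limitations remain. For $1/n<\varepsilon<n^{-1/12}$, the upper and lower bounds differ by a factor of order $\log^2n$. Classifier I takes exponential time and has large constants, so it establishes the asymptotic copy complexity without being a practical procedure. Finally, the proofs assume identical, noiseless copies of a pure state. We leave open whether $O(n/\log n+\varepsilon^{-2}\log n)$ copies suffice throughout, and whether that rate can be reached in polynomial time.
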